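\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{para}[theorem]{}
\DeclareMathOperator{\Hyp}{Hyp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\aK}{\mathsf{K}}
\newcommand{\aH}{\mathsf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
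\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\oc}[1]{\langle #1\rangle^{\dagger}}
\title[Convolution of hypergeometric $\mathscr{D}$-modules on tori]{Convolution of hypergeometric arithmetic $\mathscr{D}$-modules on tori: necessary and sufficient conditions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when a hypergeometric arithmetic $\sD$-module on a torus of any dimension is canonically the multiplicative convolution of the hypergeometric modules obtained by partitioning its parameters. The only Diophantine condition is a one-sided non-Liouville condition on the positive circuits that meet more than one part, and it is equivalent to the coherence of the convolution. Miyatani's convolution theorem is a special case of the sufficiency in dimension one.
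\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction.}

Katz \cite[5.3.1]{Ka} showed that an irreducible hypergeometric $\sD$-module on $\Gm$ over $\mathbb C$ is a multiplicative convolution of modules of rank one. Miyatani carried this over to the arithmetic $\sD$-module $\sH_\pi(\balpha;\bbeta)$ defined by the operator
\[
\prod_{i=1}^m(x\partial-\alpha_i)-(-1)^{m+np}\pi^{m-n}x\prod_{j=1}^n(x\partial-\beta_j).
\]
The first version \cite{Mi1} treats parameters coming from characters of the residue field. The second is the following; our normalization of $\ast$ absorbs the shift $[-1]$ in the original statement.

\begin{theorem*}[\cite{Mi2}]
Let $\alpha_i,\beta_j\in\Z_p$, and suppose that no $\alpha_i-\beta_j$ is an integer or a $p$-adic Liouville number. Then
\[
\sH_\pi(\balpha;\bbeta)\cong\sH_\pi(\alpha_2,\dots,\alpha_m;\bbeta)\ast\sH_\pi(\alpha_1;\emptyset),
\]
and $\beta_1$ can be split off in the same way.
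\end{theorem*}

In several variables, the closest result is due to Liu and Zhang \cite{LZ}. They identify the $p$-adic GKZ complex of \cite{FLWZ} with a twisted direct image, provided that the values of the facet forms at the parameter are non-Liouville and are not positive integers. Both theorems give sufficient conditions. Over $\mathbb C$, where Diophantine questions do not arise, Schulze and Walther \cite{SW} found the exact condition for GKZ systems.

This article gives the exact condition for the $p$-adic convolution formula. The torus may have any dimension, the parameters may be any $p$-adic integers, and they may be divided among the factors in any way.

A \emph{hypergeometric datum} on $\Gm^r$ is a family $\bd=(b_i,\gamma_i,\pi_i)_{1\le i\le N}$, where $b_i\colon\Z^r\to\Z$ is linear, $\gamma_i\in\Z_p$, and $|\pi_i|=p^{-1/(p-1)}$. Put $\ell_i(s)=b_i(s)-\gamma_i$. The datum defines an algebraic $D$-module $\aH(\bd)$ of Horn type and its arithmetic counterpart $\sH(\bd)$ (Definition \ref{def:hyp}). Miyatani's modules arise for $r=1$ and $b_i=\pm1$. Two notions govern the answer.
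\begin{itemize}
\item A \emph{positive circuit} is a primitive vector $c\in\N^N$ such that $\sum c_ib_i=0$ and the $b_i$ with $c_i\ne0$ form a minimal linearly dependent family.
\item A set $F\subset\{1,\dots,N\}$ is \emph{obstructed at} $a\in\Z_p^r$ if $\ell_i(a)\in\Z$ for all $i\in F$ and the inequalities $\ell_i(a+u)\ge0$ $(i\in F)$ have no solution $u\in\Z^r$. A \emph{resonance} is a set which, for some $a$, is minimal among the sets obstructed at $a$.
\end{itemize}
Partition $\bd$ into \emph{blocks} $\bd_1,\dots,\bd_k$. A resonance is \emph{mixed} if it lies in no single block, and a positive circuit is mixed if its support lies in no single block. We say that $\alpha\in\Z_p$ has \emph{type one} if $|\alpha-n|^{1/n}\to1$ as $n\to+\infty$. This is one half of being non-Liouville.

\begin{theorem*}[Theorem \ref{thm:main}]
The convolution $\sH(\bd_1)\ast\dots\ast\sH(\bd_k)$ is coherent if and only if
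\begin{itemize}
\item[(L)] $c\cdot\gamma$ has type one for every mixed positive circuit $c$.
\end{itemize}
The canonical map identifies it with $\sH(\bd)$ if and only if, in addition,
\begin{itemize}
\item[(R)] there is no mixed resonance, and
\item[(T)] the modules $\aH(\bd_j)$ are Tor-independent over $K[x_1\partial_1,\dots,x_r\partial_r]$ at every point of $\Z_p^r$.
\end{itemize}
\end{theorem*}

Conditions (R) and (T) are algebraic. The second holds whenever at most one block contains a resonance, and both hold when no $c\cdot\gamma$ is an integer. For example, Miyatani's formula holds canonically exactly when each $\alpha_1-\beta_j$ has type one and is not a positive integer; nothing is required of $\alpha_2,\dots,\alpha_m$. For the decomposition into factors with one parameter, the conditions are necessary even for an abstract isomorphism.

\begin{corollary*}[Corollary \ref{cor:rankone}]
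Suppose that every $b_i$ is nonzero. Then $\sH(\bd)$ is isomorphic to the convolution of the $N$ modules $\sH(b_i,\gamma_i,\pi_i)$ if and only if $\bd$ has no resonance and $c\cdot\gamma$ has type one for every positive circuit $c$.
\end{corollary*}

We also disprove two natural strengthenings. For general blocks, an abstract isomorphism can exist although (R) fails. Without (L), the module $\sH(\bd)$ need not even embed into the convolution.

Hypergeometric modules on tori and their Mellin transforms go back to Loeser and Sabbah \cite{LS}; see \cite{BMW} for the relation between Horn and GKZ systems. Under that relation, positive circuits correspond to facets, the setting of \cite{LZ} corresponds to blocks with one element, and resonances are the analogue of the strong resonance of \cite{SW}. Our Koszul complexes are modelled on \cite{MMW}, and the conjugation by an exponential in \ref{para:exp} is the device used in \cite{LZ}. The necessity of (L) and (R) comes from a Nakayama-type argument for rates of decay.

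Section 1 expresses convolution through locally analytic functions on $\Z_p^r$. Section 2 constructs the hypergeometric complexes and contains the $p$-adic estimates. Section 3 proves the theorem and the corollary and gives the two counterexamples.

\subsection*{Conventions and Notations.}
Let $K$ be a finite extension of $\mathbb Q_p$ containing the $\pi_i$, with ring of integers $V$ and with $|p|=p^{-1}$. We have $0\in\N$. Integer vectors are compared componentwise, $\|v\|$ is the archimedean $\ell^1$-norm, $v_F=(v_i)_{i\in F}$, and $\mathbf 1=(1,\dots,1)$. For $n\in\N$ put
\[
[z]_n=z(z-1)\cdots(z-n+1),\qquad [z]_{-n}=1/\big((z+1)\cdots(z+n)\big).
\]
These symbols, like powers and factorials, are extended to multi-indices by taking products. Koszul complexes lie in degrees $\le0$. For $|\pi|=p^{-1/(p-1)}$, Legendre's formula gives
\begin{equation}\label{eq:leg}
\frac1{p(n+1)}\le\Big|\frac{\pi^n}{n!}\Big|\le1 .
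\end{equation}

\section{Arithmetic $\sD$-modules.}

\subsection{Differential operators on a torus.}

\begin{para}
Let $\sP_r=(\widehat{\mathbb P^1_V})^r$, let $Z_r$ be the complement of the torus in its special fiber, and put $\sD_r=\sD^\dagger_{\sP_r,\mathbb Q}({}^\dagger Z_r)$ \cite[4.2]{Be}. Let $D_r$ be the ring of algebraic differential operators on $\Gm^r$ over $K$. With $s_j=x_j\partial_j$, we have $D_r=\bigoplus_uK[s]x^u$ and $x^uf(s)=f(s-u)x^u$.

By Huyghe's theorems (\cite[5.3.3]{Hu}, \cite{NH}), coherent $\sD_r$-modules have no higher cohomology, and taking global sections identifies them with the finitely presented modules over the coherent ring
\[
D_r^\dagger=\Big\{\sum_{u\in\Z^r,\,n\in\N^r}a_{u,n}x^u\partial^{[n]}\ \Big|\ |a_{u,n}|\le C\eta^{\|u\|+\|n\|}\text{ for some }C>0,\ \eta<1\Big\}.
\]
For a $D_r$-module $M$, put $M^\dagger=D_r^\dagger\otimes_{D_r}M$. For $a\in\Z_p^r$, let $M_a$ be the localization of the $K[s]$-module $M$ at $s=a$.
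\end{para}

\begin{para}
For $h\ge1$, let $\cA_{r,h}$ be the algebra of functions $\Z_p^r\to K$ that are rigid analytic on each coset of $p^h\Z_p^r$, with the maximum $|\cdot|_h$ of the Gauss norms. Affine automorphisms of $\Z_p^r$ preserve this norm. By Amice's theorem \cite{Am}, the polynomials $\lfloor n/p^h\rfloor!\binom sn$, $n\in\N^r$, form an orthonormal basis. For a subset $W$ of $\Z^N$, put
\[
\cA_r\oc W=\bigcup_h\Big\{\sum_{v\in W}f_v(s)y^v\ \Big|\ f_v\in\cA_{r,h},\ |f_v|_h\,p^{\|v\|/h}\to0\Big\}.
\]
Equivalently, the coefficient of $\binom sny^v$ decays exponentially in $\|n\|+\|v\|$. Since $x^n\partial^{[n]}=\binom sn$, the ring $D_r^\dagger$ is the union of the Banach algebras $D_{[h]}$ of series $\sum f_u(s)x^u$ with $|f_u|_h\,p^{\|u\|/h}\to0$.
\end{para}

\begin{lemma}\label{lem:flat}
\textup{(i)} The functor $M\mapsto M^\dagger$ is exact.

\textup{(ii)} Let $(s,s')$ be affine coordinates on $\Z_p^{r+d}$. The Koszul complex of $s'_1,\dots,s'_d$ on $\cA_{r+d}\oc W$ is a resolution of $\cA_r\oc W$, by restriction to $s'=0$.
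\end{lemma}

\begin{proof}
(i) The $V$-span of the elements $p^{\lceil\|u\|/h\rceil}\lfloor n/p^h\rfloor!\binom snx^u$ is a ring $R_h$, with $R_h[1/p]=D_r$ and $\widehat R_h[1/p]=D_{[h]}$. Filter it by the degree in $s$. The graded ring is commutative, and is generated over $V$ by the symbols of $px^u$ $(\|u\|\le h)$ and $\binom{s_j}n$ $(n\le p^h)$. So $R_h$ is noetherian, and its $p$-adic completion is flat over it \cite[3.2.3]{Be}. Invert $p$ and take the union over $h$.

(ii) Multiplication by $s'_d$ is a topological isomorphism from $\cA_{r+d,h}$ onto the kernel of restriction to $s'_d=0$, and this restriction has an isometric section. Apply this to each coefficient and use induction on $d$.
\end{proof}

\subsection{Multiplicative convolutions.}

\begin{definition}
Choose a smooth projective toric modification $f\colon\widetilde\sP\to\sP_{kr}$ on which the multiplication $(\Gm^r)^k\to\Gm^r$ extends to $\overline\mu\colon\widetilde\sP\to\sP_r$. For coherent $\sD_r$-modules $\mathscr E_j$, put
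\[
\mathscr E_1\ast\dots\ast\mathscr E_k=\overline\mu_+f^!(\mathscr E_1\boxtimes^\dagger\dots\boxtimes^\dagger\mathscr E_k).
\]
All functors are derived and have overconvergent singularities along the toric boundaries. Shifts are normalized so that the delta module at $1$, in degree $0$, is a unit. For $r=1$ and $k=2$ this is the convolution of \cite{Mi2}.
\end{definition}

\begin{para}
Write $x^{(j)},s^{(j)}$ for the variables on the $j$-th factor. For a complex $M$ of $D_{kr}$-modules, let $\mu_+M$ be the Koszul complex on $M$ of the components of $s^{(j)}-s^{(1)}$, $2\le j\le k$. It is a complex of $D_r$-modules through $x=x^{(1)}\cdots x^{(k)}$ and $s=s^{(1)}$. There is a natural map
\[
\psi_M\colon(\mu_+M)^\dagger\longrightarrow\mu_+(M^\dagger).
\]
Note that $\mu_+(M_1\boxtimes\dots\boxtimes M_k)=M_1\otimes^{\mathbb L}_{K[s]}\dots\otimes^{\mathbb L}_{K[s]}M_k$.
\end{para}

A convolution need not be coherent, so the passage to global sections requires an argument.

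\begin{proposition}\label{prop:conv}
Let $M_1,\dots,M_k$ be finitely generated $D_r$-modules. Put $M=M_1\boxtimes\dots\boxtimes M_k$ and $\sC=M_1^\dagger\ast\dots\ast M_k^\dagger$.

\textup{(i)} We have $\mathbb R\Gamma(\sP_r,\sC)\cong\mu_+(M^\dagger)$.

\textup{(ii)} If $\mu_+M$ has finitely generated cohomology and $\psi_M$ is a quasi-isomorphism, then $\sC\cong\sD_r\otimes^{\mathbb L}_{D_r}\mu_+M$. In particular, $\sC$ is coherent.
\end{proposition}

\begin{proof}
Free resolutions show that the exterior product of the $M_j^\dagger$ is $M^\dagger$. Use the coordinates $x$ and $t=(x^{(2)},\dots,x^{(k)})$, and put $d=(k-1)r$. The fields $t_i\partial_{t_i}$ are the components of the $s^{(j)}-s^{(1)}$. By birational invariance \cite[\S7]{Hu}, pull-back and push-forward along a modification of the boundary are inverse equivalences on coherent modules and preserve global sections. Hence $\sC$ is the push-forward of $M^\dagger$, written in the new coordinates, along $\sP_r\times\sP_d\to\sP_r$. The relative de Rham complex computes it, and its terms have no higher cohomology. This proves (i).

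Resolve $M$ by free modules $F^\bullet$ of finite rank. Then $\mu_+M\simeq L:=F^\bullet/\sum t_i\partial_{t_i}F^\bullet$. The terms of $L$ are free over $D_r$, with basis vectors $t^ne$, where $n\in\Z^d$ and $e$ runs through a basis of $F^\bullet$. Give $t^ne$ the weight $\|n\|$. For a Banach algebra $E$ receiving $D_r$, let $L(E,h)$ be the completion of $E\otimes L$ in which a basis vector of weight $\nu$ has norm $p^{\nu/h}$. The differentials are bounded, since they shift $n$ by a bounded amount and their coefficients are polynomial in $n$. By Lemma \ref{lem:flat}, $\varinjlim_hL(D_{[h]},h)\simeq\mu_+(M^\dagger)$.

For an affine open $\mathscr U\subset\sP_r$, put $E_m=\Gamma(\mathscr U,\widehat\sD^{(m)}(Z_r)_{\mathbb Q})$. The transfer module is the inductive limit of the completed exterior products of $\widehat\sD^{(m)}(Z_r)_{\mathbb Q}$ with Berthelot's $\widehat{\mathscr B}^{(m)}(Z_d)_{\mathbb Q}$. The \v Cech complex of the latter, for the standard covering of $\sP_d$, is a continuously split resolution of the functions on a closed polyannulus. Therefore $\sC$ is represented by $\mathscr U\mapsto\varinjlim_{m,h}L(E_m,h)$.

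In case (ii), choose a quasi-isomorphism to $L$ from a bounded above complex of free modules of finite rank, with basis vectors of weight $0$. Let $C$ be its cone. We know that $\varinjlim C(D_{[h]},h)$ is acyclic, and must show that $\varinjlim C(E_m,h)$ is acyclic. By Baire's theorem and the open mapping theorem, the cycles of $C(D_{[h]},h)$ in a given degree have primitives in a single $C(D_{[h']},h')$, with norms increased by at most a constant factor. Fix $h$. By descending induction on the degree, we can therefore define on basis vectors bounded linear maps
\[
\chi^q\colon C^q(D_{[h]},h)\to C^{q-1}(D_{[h_q]},h_q)
\]
such that $d\chi+\chi d$ is the inclusion. Each $D_{[h_q]}$ maps continuously to $E_m$ for large $m$. The same matrices then show that every cycle of $C(E_m,h)$ becomes a boundary in the limit.
\end{proof}

\section{Hypergeometric arithmetic $\sD$-modules.}

\subsection{Definitions and fundamental properties.}

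Fix a datum $\bd$. We allow $r=0$ and $b_i=0$. Write $Bu=(b_i(u))_i$, $\ell=(\ell_i)_i$ and $\bpi=(\pi_i)_i$.

\begin{definition}\label{def:hyp}
For $u\in\Z^r$, write $Bu=v^+-v^-$ with $v^\pm\in\N^N$ of disjoint supports, and put
\[
\Hyp_u=\bpi^{-v^+}[\ell(s)]_{v^+}-x^u\,\bpi^{-v^-}[\ell(s)]_{v^-}.
\]
Define $\aH(\bd)=D_r/\sum_uD_r\Hyp_u$ and $\sH(\bd)=\aH(\bd)^\dagger$.
\end{definition}

\begin{remark}\label{rem:one}
If $N=1$ and $b_1$ is primitive, then $\sH(\bd)$ is the rank one module with solution $x^{\gamma_1}e^{\pi_1x}$, placed on the one-parameter subgroup $b_1$.

For $r=1$, the operator $\Hyp_1$ generates the defining ideal. The triples $(1,\alpha_i,-\pi)$ and $(-1,-\beta_j,-(-1)^p\pi)$ then give $\sH_\pi(\balpha;\bbeta)$. The positive circuits correspond to the pairs $(\alpha_i,\beta_j)$, with $c\cdot\gamma=\alpha_i-\beta_j$. The resonances are the pairs with $\alpha_i-\beta_j\in\Z_{>0}$.
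\end{remark}

\begin{para}
Put $U=B\Z^r+\N^N$. Grade the commutative ring $S=K[x_1^{\pm1},\dots,x_r^{\pm1},y_1,\dots,y_N]$ by $\deg x^uy^v=Bu+v$. The kernel $\ft$ of $S\to K[U]$, $x^u\mapsto y^{Bu}$, is spanned by differences of monomials of equal degree. It is thus generated by the binomials $y^{v^+}-x^uy^{v^-}$.

On a graded $S$-module $G$, define commuting operators $z_i$ by
\[
z_im=v_im+\pi_iy_im\qquad(m\in G_v).
\]
Make $K[s]\otimes G$ a $D_r$-module by $x^u(f(s)\otimes m)=f(s-u)\otimes x^um$. The operators $\nabla_i=\ell_i(s)-z_i$ are $D_r$-linear. Their Koszul complex is
\[
\aK(G)=K[s]\otimes^{\mathbb L}_{K[z]}G,\qquad z\mapsto\ell(s).
\]
For $w\in\Z^N$, define a linear map $S\to D_r$, $g\mapsto g^{(w)}$, by $(x^uy^v)^{(w)}=x^u\bpi^{-v}[\ell(s)-w]_v$. For $m\in G_w$ we have $[gm]=g^{(w)}[m]$ in $H^0\aK(G)$. For homogeneous $g'$ we have $(gg')^{(w)}=g^{(w+\deg g')}g'^{(w)}$.

A \emph{$U$-set} is a subset $W\subset\Z^N$ with $W+U\subset W$. It is \emph{finitely generated} if the $S$-module $K[W]=\bigoplus_{v\in W}Ky^v$ is. We write $\aK(W)$ for $\aK(K[W])$, and $\sK(W)$ for the Koszul complex of the $\nabla_i$ on the $D_r^\dagger$-module $\cA_r\oc W$.
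\end{para}

\begin{proposition}\label{prop:fg}
\textup{(i)} If $G$ is finitely generated, then so is the cohomology of $\aK(G)$. Moreover $H^0\aK(U)=\aH(\bd)$.

\textup{(ii)} If $W$ is a finitely generated $U$-set, then $\aK(W)^\dagger\to\sK(W)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
First let $G=Se$ be free on a generator of degree $w$. Then
\begin{equation}\label{eq:mellin}
\binom{z-w-Bu}{v}x^ue=\frac{\bpi^v}{v!}\,x^uy^ve .
\end{equation}
So $K[s]\otimes G=\bigoplus_uK[s,z]x^ue$, and $\aK(G)$ resolves the free module $D_re$. Assertion (i) follows by taking free resolutions, and by applying $H^0\aK$ to $K[U]=S/\ft$.

Let $\mathcal S=\cA_r\oc{\Z^r\times\N^N}$, written in the monomials $x^uy^v$. The substitution $\binom sn\mapsto\xi^n$ identifies this $S$-module with the weak completion of $S[\xi_1,\dots,\xi_r]$. The latter is an increasing union of affinoid algebras flat over $S$, so $\mathcal S$ is flat.

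For $G=Se$, Amice's theorem, \eqref{eq:leg} and \eqref{eq:mellin} identify $\mathcal S\otimes_SG$ with the space $\cA_{r+N}\oc{\Z^r}$ of series $\sum F_u(s,z)x^ue$. Since $(s,\ell(s)-z)$ are affine coordinates on $\Z_p^{r+N}$, the Koszul complex on this space resolves $D_r^\dagger e$ by Lemma \ref{lem:flat} (ii). By flatness and free resolutions, $\aK(G)^\dagger$ is therefore quasi-isomorphic to the Koszul complex on $\mathcal S\otimes_SG$ for every finitely generated $G$.

It remains to see that $\mathcal S\otimes_SK[W]=\cA_r\oc W$. Map a graded free module $G$ of finite rank onto $K[W]$, sending generators to monomials. For $v\in W$, let $m_v$ be a monomial of $G$ of degree $v$ whose exponent has least norm. This norm is $O(\|v\|+1)$. Indeed, the monoid of nonnegative solutions of $B(u_1-u_2)+v_1=v_2-v_3$ is finitely generated, and one may discard from any solution the generators with $v_2=v_3=0$. Hence $\mathcal S\otimes G\to\cA_r\oc W$ is onto. An element of its kernel is a sum $\sum_mf_m(s)(m-m_{\deg m})$ over monomials, convergent over one of the affinoid algebras above. Submodules of finite modules over an affinoid algebra are closed, so this element lies in $\mathcal S\otimes\ker(G\to K[W])$.
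\end{proof}

For $\sigma\in\Z_p^N$, put $I_\sigma=\{i\mid\sigma_i\in\Z\}$ and
\[
\Delta(W,\sigma)=\{F\subset I_\sigma\mid v_F\le\sigma_F\text{ for some }v\in W\}.
\]
Thus $\Delta(U,\ell(a))$ consists of the subsets of $I_{\ell(a)}$ that are not obstructed at $a$.

\begin{lemma}\label{lem:local}
The localization of $K[W]$ at $z=\sigma$ is isomorphic, compatibly with inclusions of $U$-sets, to the ideal of $K[z]_\sigma$ generated by the products $\prod_{i\in I_\sigma\setminus F}(z_i-\sigma_i)$ for $F\in\Delta(W,\sigma)$.
\end{lemma}

\begin{proof}
The map $y^v\mapsto\bpi^{-v}[z]_v$ is a $K[z]$-linear injection $K[\Z^N]\to K(z)$. Multiply it by $\prod_{\sigma_i\in\Z_{<0}}(z_i-\sigma_i)$. The image of $y^v$ is then a unit times the product of the $z_i-\sigma_i$ over those $i\in I_\sigma$ with $v_i>\sigma_i$.
\end{proof}

\begin{definition}
A finitely generated $D_r$-module is \emph{toric} (for $\bd$) if for each of its elements $m$ there are $w$ and $n$ such that $g^{(w)}m=0$ for all $g\in\ft^n$.
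\end{definition}

Submodules and quotients of toric modules are toric.

\begin{lemma}\label{lem:toric}
If $G$ is finitely generated and killed by a power of $\ft$, then the cohomology of $\aK(G)$ is toric. Every toric module is a quotient of $H^0\aK(G)$ for such a $G$.
\end{lemma}

\begin{proof}
For the second assertion, take a direct sum of modules $(S/\ft^n)e$ with $\deg e=w$, one for each generator.

For the first, put $G_{\ge w}=\bigoplus_{v\ge w}G_v$. Identify $\bigoplus_wK[s]\otimes G_{\ge w}$ with $K[s,\xi_1,\dots,\xi_N]\otimes G$ by writing $m\in G_v$, in the summand $w$, as $\xi^{v-w}m$. Let $S$ act on this space, with $x^u$ acting as in $D_r$ and $y_i$ acting as $y_i+\pi_i^{-1}\partial/\partial\xi_i$. On the summand $w$, the latter operator is $\pi_i^{-1}(z_i-w_i)$. So the action commutes with the $\nabla_i$.

On the graded pieces for the degree in $(s,\xi)$, we recover the original action on $G$. Hence every element is killed by a power of $\ft$. A cycle $\zeta$ of $\aK(G)$ has its components in some $K[s]\otimes G_{\ge w}$. As $z_i$ and $\ell_i(s)$ agree on cohomology, the class of $g\zeta$ is $g^{(w)}[\zeta]$. This proves the assertion.
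\end{proof}

\subsection{$p$-adic Liouville numbers.}

\begin{para}\label{para:type}
An element $\alpha\in\Z_p$ is non-Liouville exactly when both $\alpha$ and $-\alpha$ have type one. Integers have type one, and the property depends only on $\alpha$ modulo $\Z$. If $n\alpha$ has type one for some integer $n\ge1$, then so does $\alpha$. By the Borel--Cantelli lemma, almost every $\alpha$ is non-Liouville. If $\alpha$ is neither an integer nor Liouville, then $|\pi_i^{-n}[\alpha]_n|$ grows subexponentially as $n\to\pm\infty$. This follows from \eqref{eq:leg} for $n>0$ and from \cite[13.1.7]{Ke} for $n<0$.
\end{para}

\begin{lemma}\label{lem:faithful}
A toric module $M$ satisfies $M^\dagger=0$ if and only if $M_a=0$ for all $a\in\Z_p^r$.
\end{lemma}

\begin{proof}
If all $M_a$ vanish, each $m\in M$ is killed by polynomials without a common zero in $\Z_p^r$. These generate the unit ideal of some $\cA_{r,h}$, so $1\otimes m=0$.

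Suppose that some $M_a\ne0$. By Lemma \ref{lem:flat} (i), we may pass to subquotients. Divide $M$ by the submodule of elements vanishing in every $M_a$. Then every associated prime of the $K[s]$-module $M$ has a zero in $\Z_p^r$. Let $\fp$ be one of maximal height, and replace $M$ by the $D_r$-module generated by an element with annihilator $\fp$. Now the annihilator of each nonzero element is a finite intersection of $\Z^r$-translates of $\fp$. In particular, $M_\fp$ is a vector space over the function field of the zero locus $Y$ of $\fp$.

Applying a suitable $g'^{(w')}$ to a nonzero element, we find $m\ne0$ and $w$ such that $g^{(w)}m=0$ for all $g\in\ft$. After translating $\fp$, we have $m\ne0$ in $M_\fp$. The set $X$ of $u$ with $x^um\neq0$ in $M_\fp$ is a finite union of cosets of the stabilizer of $Y$. This stabilizer lies in the common kernel $\Lambda\subset\Z^r$ of those $b_i$ that are constant on $Y$. For $u\in\Lambda$ and $u_0\in\Z^r$, the binomials in $\ft$ give
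\begin{equation}\label{eq:rec}
x^{u_0+u}m=\bpi^{-Bu}\,[\ell(s)-w-Bu_0]_{Bu}\;x^{u_0}m\quad\text{in }M_\fp,
\end{equation}
and the factor is a unit. So $\Lambda\subset X$, and the stabilizer has finite index in $\Lambda$. It follows that $Y$ is the affine subspace $a+\Lambda\otimes K$ for some $a\in\Z_p^r$, and that $X$ consists of finitely many cosets $u_0+\Lambda$.

Choose a linear form $\varphi$ on $M_\fp$ with $\varphi(m)=1$. Choose $a'\in a+\Lambda\otimes\Z_p$ outside the poles of the finitely many $\varphi(x^{u_0}m)$, such that $\ell_i(a')$ is neither an integer nor Liouville whenever $\ell_i$ is not constant on $Y$. Almost every $a'$ will do. By \eqref{eq:rec} and \ref{para:type}, $\varphi(x^um)(a')$ grows subexponentially in $u$. Thus $P\mapsto\varphi(Pm)(a')$ extends continuously from $D_r$ to each $D_{[h]}$. It defines a nonzero linear form on $(D_rm)^\dagger$.
\end{proof}

\subsection{Two lemmas on hypergeometric complexes.}

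\begin{para}\label{para:exp}
Let $W$ be a $U$-set, $c$ a positive circuit and $n_0\in\N$. Put $W^+=\{v\in W\mid c\cdot v\ge-n_0\}$ and
\[
Q=\cA_r\oc W/\cA_r\oc{W^+}=\cA_r\oc{W\setminus W^+}.
\]
Multiplication by $E=\exp(\sum_{c_i>0}\pi_iy_i)$ is a $D_r^\dagger$-linear automorphism of $Q$. Indeed, $E^{\pm1}$ has integral coefficients. A term $y^{v+v'}$ of $E^{\pm1}y^v$ survives in $Q$ only if $\|v'\|\le c\cdot v'<-c\cdot v$. Then $\|v+v'\|\le(1+\|c\|)\|v\|$, so exponential decay is preserved. Since $\sum c_ib_i=0$, we have
\begin{equation}\label{eq:diag}
E\Big(\sum_ic_i\nabla_i\Big)E^{-1}\big(f(s)y^v\big)=-(c\cdot\gamma+c\cdot v)\,f(s)y^v .
\end{equation}
The same holds on $K[s]\otimes(K[W]/K[W^+])$.
\end{para}

\begin{lemma}\label{lem:suff}
Let $W$ be a $U$-set. Suppose that for each positive circuit $c$, either $c\cdot v$ is bounded below on $W$, or $c\cdot\gamma$ has type one. Then there is a finitely generated $U$-set $W_0\subset W$ such that $\aK(W_0)\to\aK(W)$ and $\sK(W_0)\to\sK(W)$ are quasi-isomorphisms. Consequently, $\aK(W)$ has toric cohomology and $\aK(W)^\dagger\simeq\sK(W)$.
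\end{lemma}

\begin{proof}
Suppose that $c\cdot\gamma$ has type one, and choose $n_0$ so that $c\cdot\gamma$ is not an integer greater than $n_0$. The eigenvalues in \eqref{eq:diag} are $n-c\cdot\gamma$ with $n_0<n\le\|c\|\|v\|$. Their inverses grow subexponentially in $\|v\|$. Hence $\sum c_i\nabla_i$ is bijective on both quotients in \ref{para:exp}, and their Koszul complexes are acyclic. We may thus replace $W$ by $W^+$.

After doing this for each such circuit, we obtain a set $W_0$ on which every positive circuit is bounded below. The positive circuits generate the dual cone of $U$, so $W_0+n\mathbf 1\subset\Z^N\cap\mathbb R_{\ge0}U$ for large $n$. The last $U$-set is finitely generated by Gordan's lemma. As $S$ is noetherian, so is $W_0$. Now apply Proposition \ref{prop:fg} and Lemma \ref{lem:toric}.
\end{proof}

\begin{lemma}\label{lem:nec}
Let $U'$ be a submonoid of $\Z^N$ containing $U$.

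\textup{(i)} If $\Delta(U,\ell(a))\ne\Delta(U',\ell(a))$ for some $a\in\Z_p^r$, then $H^0\sK(U)\to H^0\sK(U')$ is not surjective.

\textup{(ii)} Let $c$ be a positive circuit with support $I$, and suppose that $U'\to\Z^I$ is surjective. If $c\cdot\gamma$ does not have type one, then $H^0\sK(U')$ is not finitely generated over $D_r^\dagger$.
\end{lemma}

\begin{proof}
\emph{A construction common to both cases.} Suppose we are given $a\in\Z_p^r$, a set $I$ of indices, a number $\delta<1$, and vectors $v_n\in U'$ for infinitely many $n\geq1$, such that
\begin{equation}\label{eq:approx}
|\ell_i(a)-v_{n,i}|\le\delta^n\qquad(i\in I).
\end{equation}
Put $w_{n,i}=v_{n,i}$ for $i\in I$. For $i\notin I$, let $w_{n,i}$ be the integer in $[v_{n,i},v_{n,i}+p^n)$ congruent to $\ell_i(a)$ modulo $p^n$. Define linear forms on $\cA_r\oc{U'}$ by
\[
\lambda_n\Big(\sum_vf_vy^v\Big)=\sum_{v\le w_n}f_v(a)\frac{\bpi^{w_n-v}}{(w_n-v)!}.
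\]
Thus $\lambda_n(f)$ is the coefficient of $y^{w_n}$ in $f(a)\exp(\sum\pi_iy_i)$. By \eqref{eq:leg}, it is bounded in $n$ for each $f$. We also have
\begin{equation}\label{eq:lambda}
|\lambda_n(y^{v_n})|\ge p^{-N(n+1)},\qquad\lambda_n(\nabla_if)=(\ell_i(a)-w_{n,i})\lambda_n(f).
\end{equation}
Put $\tau(f)=\limsup_n|\lambda_n(f)|^{1/n}$ and $\tau=\sup_f\tau(f)\le1$. We claim:

\smallskip
$(*)$ If $\tau>0$, and if $X$ is a subspace on which $\tau(f)\le\delta'\tau$ for some fixed $\delta'<1$, then $X$ does not map onto $H^0\sK(U')$.
\smallskip

Otherwise every $f$ lies in $X+\sum\operatorname{im}\nabla_i$. Then \eqref{eq:lambda} gives $\tau\le\max(\delta',\delta,p^{-1})\,\tau$, a contradiction.

\emph{Proof of} (i). Take $I\in\Delta(U',\ell(a))\setminus\Delta(U,\ell(a))$. There is $v\in U'$ with $v_I=\ell(a)_I$; put $v_n=v$. Then $\tau\ge\tau(y^v)>0$. Every $\lambda_n$ vanishes on $X=\cA_r\oc U$, because no element of $U$ is $\le w_n$. Apply $(*)$.

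\emph{Proof of} (ii). There is $\delta<1$ with $|c\cdot\gamma-n|\le\delta^n$ for infinitely many $n\geq 1$. Choose $t\in\Z^I$ with $c\cdot t=-1$. Since $c$ is a circuit, $(B\Z^r)_I$ has finite index in $c^\perp\subset\Z^I$, so $(B\Z_p^r)_I+c^\perp=c^\perp\otimes\Z_p$. This group contains $\gamma_I+(c\cdot\gamma)t$. Hence there are $a\in\Z_p^r$ and $t_0\in c^\perp$ such that
\[
\ell(a)_I=t_0+(c\cdot\gamma)\,t .
\]
Lift $t_0,t$ to $\tilde t_0,\tilde t\in U'$ and put $v_n=\tilde t_0+n\tilde t$. Then \eqref{eq:approx} holds, $c\cdot v_n=-n$, and $\|v_n\|=O(n)$.

Use \ref{para:exp} with $W=U'$ and $n_0=0$. Write $Ef=\sum_{n\ge1}f^{[n]}$ in $Q$, where $f^{[n]}$ collects the terms with $c\cdot v=-n$. Then $\lambda_n(f)$ is the coefficient of $y^{w_n}$ in $f^{[n]}(a)\exp(\sum_{i\notin I}\pi_iy_i)$. Choosing $f$ with $Ef=\sum p^ny^{v_n}$, we get $\tau\ge p^{-N-1}$.

For $\varepsilon>0$, let $X_\varepsilon$ be the set of $f$ such that $\sum p^{-\lfloor\varepsilon n\rfloor}f^{[n]}$ still belongs to $Q$. This series is then $Ef'$ for some $f'$, so $\tau(f)=p^{-\varepsilon}\tau(f')\le p^{-\varepsilon}\tau$. The action of $D_r^\dagger$ commutes with $E$ and preserves $c\cdot v$, so $X_\varepsilon$ is a $D_r^\dagger$-submodule. By overconvergence, any finite set of elements lies in some $X_\varepsilon$. By $(*)$, it cannot generate $H^0\sK(U')$.
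\end{proof}

\section{Hypergeometric Arithmetic $\sD$-modules and Multiplicative Convolution.}

\subsection{Main Theorem.}

Let $\bd$ be partitioned into blocks $\bd_1,\dots,\bd_k$. Put
\[
\sC=\sH(\bd_1)\ast\dots\ast\sH(\bd_k),\qquad
T_q=H^{-q}\big(\aH(\bd_1)\otimes^{\mathbb L}_{K[s]}\dots\otimes^{\mathbb L}_{K[s]}\aH(\bd_k)\big).
\]
Condition (T) of the introduction means that $(T_q)_a=0$ for all $q>0$ and $a\in\Z_p^r$. The canonical map
\[
\kappa\colon\sH(\bd)\longrightarrow\mathbb H^0(\sP_r,\sC)
\]
sends $1$ to the class of $1\boxtimes\dots\boxtimes1$. The first step of the proof shows that it is well defined.

\begin{theorem}\label{thm:main}
\textup{(i)} The following are equivalent: $\sC$ is coherent; $\mathbb H^0(\sP_r,\sC)$ is finitely generated over $D_r^\dagger$; condition \textup{(L)} holds. In this case $H^{-q}(\sC)\cong T_q^\dagger$ for all $q$.

\textup{(ii)} The following are equivalent: $\kappa$ is bijective; $\kappa$ is surjective; conditions \textup{(L)} and \textup{(R)} hold.

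\textup{(iii)} The complex $\sC$ is a coherent module in degree $0$, identified with $\sH(\bd)$ by $\kappa$, if and only if \textup{(L)}, \textup{(R)} and \textup{(T)} hold. Condition \textup{(T)} holds if at most one block contains a resonance.

\textup{(iv)} If $c\cdot\gamma\notin\Z$ for every positive circuit $c$, then $\sC\cong\sH(\bd)$ if and only if \textup{(L)} holds.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to Koszul complexes.}
Let $\bd'$ be the datum on $(\Gm^r)^k$ with $\ell'_i=\ell_i(s^{(j)})$ for $i$ in the $j$-th block, and mark its objects with primes. Its monoid $U'$ is the product of the monoids of the blocks, and it contains $U$. The complex $\aK'(U')$ is the tensor product over $K$ of the complexes of the blocks. So $\aH(\bd')=\aH(\bd_1)\boxtimes\dots\boxtimes\aH(\bd_k)$.

For every $U'$-set $W$, restriction to the diagonal and Lemma \ref{lem:flat} (ii) give
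\begin{equation}\label{eq:push}
\mu_+\aK'(W)\simeq\aK(W),\qquad\mu_+\sK'(W)\simeq\sK(W).
\end{equation}
Take $W=U'$ and pass to top cohomology. Propositions \ref{prop:conv} (i) and \ref{prop:fg} show that $\kappa$ is the map $H^0\sK(U)\to H^0\sK(U')$ induced by inclusion.

A subset of $I_{\ell(a)}$ lies in $\Delta(U',\ell(a))$ exactly when its intersection with each block is unobstructed at $a$. Hence (R) says that $\Delta(U,\ell(a))=\Delta(U',\ell(a))$ for all $a\in\Z_p^r$.

\emph{Step 2: necessity of \textup{(L)} and \textup{(R)}.}
Let $I$ be the support of a mixed positive circuit. Within each block, the $b_i$ with $i\in I$ are linearly independent. The image of $U'$ in $\Z^I$ therefore contains a subgroup of finite index. It also contains $\N^I$, so it is $\Z^I$. By Lemma \ref{lem:nec} (ii), finite generation of $\mathbb H^0(\sP_r,\sC)$ implies (L). This applies if $\sC$ is coherent or if $\kappa$ is surjective. In the latter case, (R) follows from Lemma \ref{lem:nec} (i).

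\emph{Step 3: sufficiency of \textup{(L)} in \textup{(i)}.}
Assume (L). Let $\mathcal T$ be the Serre class of finite successive extensions of modules toric for $\bd$. Call a bounded complex $M$ of $D_{kr}$-modules \emph{good} if $\psi_M$ is a quasi-isomorphism and $\mu_+M$ has cohomology in $\mathcal T$. If two terms of a distinguished triangle are good, so is the third. By Proposition \ref{prop:conv} (ii), it suffices to show that $\aH(\bd')$ is good.

Let $W$ be a finitely generated $U'$-set. A positive circuit that is not mixed is nonnegative on $U'$, hence bounded below on $W$. So Lemma \ref{lem:suff} applies to $W$. Together with \eqref{eq:push} and Proposition \ref{prop:fg} for $\bd'$, it shows that $\aK'(W)$ is good. A finitely generated graded $S'$-module $G$ killed by a power of $\ft'$ has a finite filtration whose quotients are cyclic graded $K[U']$-modules. These have the form $K[W]/K[W_1]$ for finitely generated $U'$-sets $W_1\subset W$. Hence $\aK'(G)$ is good.

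We now show that every module $M$ toric for $\bd'$ is good. Let $\Phi$ be either $\mu_+$ or the cone of $\psi$. Call a module \emph{negligible} if it lies in $\mathcal T$ in the first case, and if it is zero in the second. We prove by induction on $q$ that $H^{-q}\Phi(M)$ is negligible for all toric $M$. This is clear for $q<0$. Lemma \ref{lem:toric} provides a distinguished triangle
\[
Y\to\aK'(G)\to M\to Y[1]
\]
in which $Y$ has toric cohomology, in degrees $\le0$. Thus $H^{-q}\Phi(M)$ sits in an exact sequence between the negligible module $H^{-q}\Phi(\aK'(G))$ and $H^{-q+1}\Phi(Y)$. The latter has a finite filtration by subquotients of the modules $H^{-q'}\Phi(H^{-q''}Y)$, where $q'+q''=q-1$ and $q''\ge0$. These are negligible by induction. Since $\aH(\bd')$ is toric, (i) follows.

\emph{Step 4: the remaining assertions.}
Under (L), Lemma \ref{lem:suff} shows that $\kappa$ is obtained from $H^0\aK(U)\to H^0\aK(U')$ by applying $\dagger$. Under (R), this map of toric modules is bijective at every $a\in\Z_p^r$, by Lemma \ref{lem:local}. Lemma \ref{lem:faithful}, applied to its kernel and cokernel, completes the proof of (ii).

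By exactness, Lemma \ref{lem:faithful} extends to $\mathcal T$. Under (L), this class contains the $T_q$ by Step 3. This gives the equivalence in (iii). If a block $\bd_j$ contains no resonance, then $\aH(\bd_j)_a$ is free of rank one for all $a$, by Lemma \ref{lem:local}. So (T) holds if all blocks but one have this property.

Finally, let $F$ be obstructed at $a$. No $u$ satisfies $b_i(u)>0$ for all $i\in F$. By Gordan's alternative, $F$ contains the support of a positive circuit $c$, and $c\cdot\gamma=-c\cdot\ell(a)\in\Z$. Under the hypothesis of (iv) there is therefore no resonance, and (iv) follows from (i) and (iii).
\end{proof}

By Remark \ref{rem:one}, part (iv) contains both isomorphisms of \cite{Mi2}.

\subsection{Factors with one parameter.}

\begin{corollary}\label{cor:rankone}
Suppose that every $b_i$ is nonzero, and let $\sC$ be the convolution of the $N$ modules $\sH(b_i,\gamma_i,\pi_i)$.

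\textup{(i)} If $c\cdot\gamma$ has type one for every positive circuit $c$, then $\sC\cong\sH\big((b_i,\gamma_i-n,\pi_i)_i\big)$ for all large integers $n$. Otherwise $\sC$ is not coherent.

\textup{(ii)} There exists an isomorphism $\sC\cong\sH(\bd)$ if and only if every $c\cdot\gamma$ has type one and $\bd$ has no resonance.
\end{corollary}

\begin{proof}
Here $U'=\Z^N$, all positive circuits and resonances are mixed, and (T) holds.

(i) By the theorem we may assume (L), and $\sC$ is then the coherent module $H^0\sK(\Z^N)$. The set $W_0$ given by Lemma \ref{lem:suff} for $W=\Z^N$ lies in $U-n\mathbf 1$ for large $n$. So $H^0\sK(U-n\mathbf 1)\to H^0\sK(\Z^N)$ is surjective. Multiplication by $y^{n\mathbf 1}$ identifies this map with $\kappa$ for the parameters $\gamma_i-n$. It is bijective by Theorem \ref{thm:main} (ii).

(ii) Sufficiency is part of the theorem. Conversely, suppose that $\sC\cong\sH(\bd)$. Then (L) holds. Assume that $F$ is a minimal obstructed set at $a$.

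We first arrange that every $-\ell_j(a)$ has type one. This is clear for $j\in F$. By minimality, no $u$ satisfies $b_i(u)\ge0$ for all $i\in F$ with one inequality strict: otherwise we could add a large multiple of $u$ to a solution of the other inequalities. So the cone spanned by $(b_i)_{i\in F}$ is a linear subspace. If $j\notin F$ and $b_j$ lies in it, Carath\'eodory's theorem gives a positive circuit $c$ supported in $F\cup\{j\}$ with $c_j>0$. Then $-c_j\ell_j(a)\in c\cdot\gamma+\Z$, so $-\ell_j(a)$ has type one by \ref{para:type}. The remaining $\ell_j$ are not constant on $\{a'\in\Z_p^r\mid\ell(a')_F=\ell(a)_F\}$. Hence almost every point of this set has the required property, and we replace $a$ by such a point.

Put $\sigma=\ell(a)$. For a $U$-set $W$, the quotient of $H^0\sK(W)$ by the $s_j-a_j$ is the module $H^0\sK(W)$ for the datum with $r=0$ and parameters $-\sigma_i$. The positive circuits of that datum are the unit vectors. By Lemma \ref{lem:suff}, the quotient equals $K[W]/\sum(z_i-\sigma_i)K[W]$. By Lemma \ref{lem:local}, its dimension is the number of maximal elements of $\Delta(W,\sigma)$. This number is $1$ for $W=\Z^N$. It is at least $2$ for $W=U$, since $\Delta(U,\sigma)$ contains every singleton of $I_\sigma$ but not $F$. This contradicts $H^0\sK(U)\cong H^0\sK(\Z^N)$.
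\end{proof}

\subsection{Two counterexamples.}

Let $r=1$, and write $D^\dagger=D_1^\dagger$. Put $m_1=1$, $m_{j+1}=4p^{2m_j}$, and
\[
a_1=\sum_{j\text{ odd}}p^{m_j},\qquad a_2=\sum_{j\text{ even}}p^{m_j}.
\]
If $2p^{m_{j-1}}<n\le2p^{m_j}$, then one of the $a_i$ is congruent modulo $p^{m_{j+1}}$ to an integer in $[0,n)$. Also, the least nonnegative residue of $a_i$ modulo $p^e$ is at most $2p^e/3$. Hence
\begin{equation}\label{eq:pair}
\big|[a_1]_n[a_2]_n\big|\le p^{-n^2}\quad(n\gg0),\qquad|a_i+n|\ge\frac1{3n}\quad(n\ge1).
\end{equation}

\begin{example}
\emph{For general blocks, an abstract isomorphism does not imply \textup{(R)}.} Let $\balpha'=(a_1,a_2,-a_1,-a_2)$. We claim that
\[
\sH_\pi(\balpha';0)\ast\sH_\pi(1;\emptyset)\cong\sH_\pi(1,\balpha';0),
\]
although the pair $(1,0)$ is a mixed resonance. Since $\sH_\pi(1;\emptyset)\cong\sH_\pi(0;\emptyset)$, the left side is $\sH_\pi(0,\balpha';0)$ by Theorem \ref{thm:main}.

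Put $P(s)=(s^2-a_1^2)(s^2-a_2^2)$, $\epsilon=(-1)^{5+p}\pi^4$ and $L=P(s)-\epsilon x$. The two modules are $D^\dagger/D^\dagger Ls$ and $D^\dagger/D^\dagger(s-1)L$. By \eqref{eq:pair}, the series
\[
g=-\sum_{n\ge1}\epsilon^{-n}P(1)\cdots P(n-1)x^{-n},\qquad
g'=-\sum_{n\ge1}\epsilon^{-n}P(0)\cdots P(n-2)x^{-n}
\]
lie in $D^\dagger$. Comparing coefficients gives $gL\in1+sD^\dagger$ and $Lg'\in1+D^\dagger(s-1)$.

For nonzero $A,A'\in D_1$, the exact sequence
\[
0\to D^\dagger/D^\dagger A\xrightarrow{\ \cdot A'\ }D^\dagger/D^\dagger AA'\to D^\dagger/D^\dagger A'\to0
\]
splits if $1-A'R\in D^\dagger A$ for some $R$; a section is $1\mapsto1-RA'$. Both modules are therefore isomorphic to $D^\dagger/D^\dagger L\oplus D^\dagger/D^\dagger s$.
\end{example}

\begin{example}
\emph{Without \textup{(L)} there need not be an embedding.} Let $\balpha=(a_1,a_2)$ and $\bbeta=(-1-a_1,-1-a_2)$. No $\alpha_i-\beta_j$ is an integer, since its $p$-adic expansion is infinite and has arbitrarily long gaps. Let $\sC$ be the convolution of the four factors of rank one. We show that $s$ is injective on $\mathbb H^0(\sP_1,\sC)$ but not on $\sH_\pi(\balpha;\bbeta)$.

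Present $\cA_1\oc{\Z^4}$ as the quotient of $\cA_1\oc{\N^4\times\N}$ by $1-ty_1y_2y_3y_4$, where the last variable $t$ has degree $-\mathbf 1$. The computation following \eqref{eq:mellin} identifies $H^0\sK(\Z^4)$ with the cokernel of the endomorphism
\[
\Theta\colon f(s)t^n\longmapsto f(s)t^n-f(s)\prod_i\pi_i^{-1}(\ell_i(s)+n+1)\,t^{n+1}
\]
of $\cA_1\oc\N$. Looking at the lowest power of $t$, we see that $\Theta$ is injective modulo $s$. So $s$ is injective on the cokernel.

The operator defining $\sH_\pi(\balpha;\bbeta)$ is $L=P(s)-xP(-1-s)$, where now $P(s)=(s-a_1)(s-a_2)$. By \eqref{eq:pair},
\[
g=1+\sum_{n\ge1}\frac{P(0)\cdots P(n-1)}{P(-1)\cdots P(-n)}\,(x^n+x^{-n})
\]
lies in $D^\dagger$. Comparing coefficients gives $gL=sR$ for some $R\in D^\dagger$. Thus $s$ kills the class of $R$ in $D^\dagger/D^\dagger L$. If this class were zero, we would get $g\in sD^\dagger$, because right multiplication by $L$ is injective by Lemma \ref{lem:flat} (i). This is impossible, as $g$ is a nonzero series in $x$ alone.
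\end{example}

\end{document}
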